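\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Trace}}

\begin{document}

\title[The Limit Law for Real Symmetric Toeplitz Matrices]{A Short Proof of the Limit Law for the Ensemble of Real Symmetric Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a real symmetric Toeplitz matrix whose diagonals are drawn independently from a distribution with mean 0, variance 1 and all moments finite. Hammond and Miller, and independently Bryc, Dembo and Jiang, proved that the distribution of its normalized eigenvalues converges almost surely to a universal non-Gaussian law of unbounded support. We give a short, self-contained proof. The usual case analysis for almost sure convergence is replaced by reading an array of subscripts once forwards and once backwards. Unbounded support follows from Jensen's inequality, which shows that the even moments are at least those of a Gaussian of variance $2/3$. We also show that they are exponentially smaller than those of the standard Gaussian.\\

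Classification: 60B20 (primary), 15B05, 60F15 (secondary).\\

Keywords: Random Matrices, Toeplitz Matrices, Method of Moments, Almost Sure Convergence
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large random matrix often follow a deterministic law which depends on the structure of the matrix but not on the distribution of its entries. Symmetric matrices with independent entries give Wigner's semicircle. If the entries are forced to agree along each diagonal, a different law appears, and its existence is harder to prove because each random variable is reused up to order $N$ times. Our purpose is to show that very little combinatorics is needed to handle this.

\begin{defi}
Let $p$ be a probability distribution on $\R$ with mean 0, variance 1 and all moments finite. Let $b_1,b_2,\dots$ be independent draws from $p$, and let $b_0$ be either 0 or a further independent draw. The associated $N\times N$ Toeplitz matrix is
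\begin{equation}
A \ = \ \big(b_{|i-j|}\big)_{1\le i,j\le N}.
\end{equation}
\end{defi}

We do not assume that $p$ is even or has a density. The spectral measure of $A/\sqrt N$ and its moments are
\begin{equation}
\mu_{A,N} \ = \ \frac1N\sum_{i=1}^N\delta_{\lambda_i(A)/\sqrt N},
\qquad
M_k(A,N) \ = \ \frac{\Tr(A^k)}{N^{k/2+1}}.
\end{equation}

The main result of \cite{HM}, proved below as Theorem \ref{main}, is that almost surely $\mu_{A,N}$ converges, weakly and in all moments, to a measure $\mu$ which is independent of $p$ and has unbounded support. Its moments $M_k$ match the standard Gaussian's for odd $k$ and for $k=2$. The higher even moments are strictly smaller, and $M_{2k}/(2k-1)!!\to0$. We obtain the sharper estimate
\begin{equation}\label{twosided}
\left(\frac23\right)^k \ \le \ \frac{M_{2k}}{(2k-1)!!} \ \le \ Ce^{-ck},
\end{equation}
with absolute constants $C,c>0$.

The argument runs as follows. We write $M_k(A,N)$ as a weighted sum over rows of $k$ integers with sum zero, and find the mean of such a sum for an arbitrary weight. One weight gives $M_k$. Jensen's inequality compares it with a second weight which factors, and this gives the lower bound in \eqref{twosided}.

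A central moment of order $q$ is then a sum over arrays with $q$ rows. In each row we set aside one suitably chosen entry, which the others determine. We read the array forwards and backwards, and observe that no entry is a free choice both times. One of the readings therefore involves at most $q(k-1)/2$ choices, which is exactly the bound required.

Beyond textbook inequalities and the Borel--Cantelli lemma, we quote only the moment convergence theorem stated in Section \ref{secconv}. Implied constants never depend on $N$, and $a_+$ means $\max(a,0)$.

\begin{rek}
The question is due to Bai \cite{Bai}, and was answered by Hammond and Miller \cite{HM} and by Bryc, Dembo and Jiang \cite{BDJ}. Bose and Sen \cite{BS} put the argument in a general framework. The shortest proof of convergence we know is that of Liu and Wang \cite{LW}. It splits the fourth central moment into three cases, according to the number of diagonals used, and does not treat the support or the ratio in \eqref{twosided}. Bose and Vishwakarma \cite{BV} recently reached the limiting moments through circulant matrices, but rely on the standard fourth moment argument for almost sure convergence. Unbounded support is obtained in \cite{HM} by constructing many index sequences with the help of the Central Limit Theorem, and in \cite{BDJ} by bounding volumes from below.

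Section \ref{secmom} below is the standard computation from these papers, arranged as in \cite{LW} but with a general weight. Section \ref{secupper} is a quantitative form of the idea in \cite{HM} of collecting independent obstructions. The main simplifications are in Sections \ref{seclower} and \ref{secfluct}. The Jensen step is the classical Berezin--Lieb inequality (see \cite{Si}), applied to the test vectors Meckes \cite{Me} used for the norm of $A$. Saving a degree of freedom from a vanishing row sum is common to \cite{HM,BDJ,LW}. We have not seen the two-directional count, or the bounds \eqref{twosided}, elsewhere.
\end{rek}

\section{Calculation of the Moments}\label{secmom}

\subsection{Weighted Sums}

A \emph{row} is a vector $x\in\{-N,\dots,N\}^k$ with $x_1+\cdots+x_k=0$. We say that the entry $x_t$ \emph{uses the diagonal} $|x_t|$, and put $b_x=b_{|x_1|}\cdots b_{|x_k|}$. A \emph{weight} is a Lipschitz function $w:\R^k\to[0,1]$ vanishing outside $[-1,1]^k$. Define
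\begin{equation}
S_N(w) \ = \ \frac1{N^{k/2}}\sum_{\text{rows }x}w(x/N)\,b_x.
\end{equation}

For $x\in\R^k$, let $R(x)$ be the largest minus the smallest of the partial sums $0,\ x_1,\ \dots,\ x_1+\cdots+x_k$. Since $R(x)\ge|x_t|$ for each $t$, the function $(1-R)_+$ is a weight. The trace of $A^k$ is a sum over closed walks $i_0,i_1,\dots,i_k=i_0$ in $\{1,\dots,N\}$. The steps $x_t=i_t-i_{t-1}$ form a row, the walk contributes $b_x$, and a given row arises from $(N-R(x))_+$ starting points. Hence
\begin{equation}\label{trace}
M_k(A,N) \ = \ S_N\big((1-R)_+\big).
\end{equation}

The \emph{pattern} of a list of integers records the sign of each entry (zero counts as positive) and which entries use the same diagonal. Lists of a fixed length have $O(1)$ patterns.

If $\sigma$ is a pairing of $\{1,\dots,2m\}$, write its pairs as $s_j<t_j$, with $s_1<\cdots<s_m$. For $y\in\R^m$, let $y^\sigma\in\R^{2m}$ have $y_j$ in place $s_j$ and $-y_j$ in place $t_j$.

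\begin{lem}\label{mean}
For every weight $w$ on $\R^k$,
\begin{equation}
\E[S_N(w)] \ = \ \sum_\sigma\int_{\R^{k/2}}w(y^\sigma)\,dy+O\left(\frac1N\right),
\end{equation}
where $\sigma$ runs over the pairings of $\{1,\dots,k\}$. For odd $k$ the sum is empty.
\end{lem}

\begin{proof}
We have $\E[b_x]=O(1)$, and $\E[b_x]=0$ if some diagonal is used exactly once. So fix a pattern in which each of the diagonals $d_1,\dots,d_r$ that occur is used at least twice. Then $r\le k/2$. The row sum gives $\sum_j c_jd_j=0$, where $c_j$ is the sum of the signs attached to $d_j$.

If some $c_j\ne0$, then $d_j$ is determined by the other diagonals, and the pattern has $O(N^{k/2-1})$ rows. If all $c_j=0$, each diagonal is used an even number of times, and the same bound holds unless each is used exactly twice.

The remaining rows are the $y^\sigma$ for which $|y_1|,\dots,|y_{k/2}|$ are distinct and nonzero, and these have $\E[b_x]=1$. The restriction excludes only $O(N^{k/2-1})$ vectors $y$, so
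\[
\E[S_N(w)] \ = \ \sum_\sigma\frac1{N^{k/2}}\sum_{y\in\Z^{k/2}}w(y^\sigma/N)+O\left(\frac1N\right).
\]
As $w$ is Lipschitz with compact support, each Riemann sum is within $O(1/N)$ of its integral.
\end{proof}

Applying this to \eqref{trace} gives the following.

\begin{thm}\label{moments}
We have $\E[M_k(A,N)]=M_k+O(1/N)$, where $M_k=0$ for odd $k$ and
\begin{equation}
M_{2k} \ = \ \sum_\sigma v(\sigma),\qquad v(\sigma) \ = \ \int_{\R^k}\big(1-R(y^\sigma)\big)_+\,dy.
\end{equation}
The sum is over the $(2k-1)!!$ pairings of $\{1,\dots,2k\}$, and does not depend on $p$.
\end{thm}

\subsection{Comparison with the Gaussian}\label{secprob}

The integrand in $v(\sigma)$ is the length of the set of $u_0$ for which all the points $u_t=u_0+y^\sigma_1+\cdots+y^\sigma_t$, $0\le t\le 2k$, lie in $[0,1]$. Call the indices $0,s_1,\dots,s_k$ \emph{free}. The substitution $(u_0,y)\mapsto(u_0,u_{s_1},\dots,u_{s_k})$ is triangular with determinant 1, so $v(\sigma)$ has the following meaning. Choose the $u_t$ with free index independently and uniformly in $[0,1]$, and define the others successively by
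\begin{equation}\label{closing}
u_t \ = \ u_{t-1}+u_{s-1}-u_s\qquad\text{for each pair } s<t\text{ of }\sigma.
\end{equation}
Then $v(\sigma)$ is the probability that every $u_t$ lies in $[0,1]$. In particular $v(\sigma)\le1$.

Call a pair $s<t$ an \emph{obstruction} if its triple of indices $s-1,s,t-1$ consists of three distinct free indices.

\begin{lem}\label{obstruction}
If $\sigma$ has $r$ obstructions with disjoint triples, then $v(\sigma)\le(2/3)^r$.
\end{lem}

\begin{proof}
For an obstruction, the three variables on the right of \eqref{closing} are independent and uniform. The event $u_t<0$ is a simplex of volume $1/6$, and by the symmetry $u\mapsto1-u$ so is the event $u_t>1$. Thus $u_t\in[0,1]$ with probability $2/3$. Disjoint triples give independent events.
\end{proof}

\begin{thm}\label{low}
We have $M_2=1$, $M_4=8/3$, and $M_{2k}<(2k-1)!!$ for all $k\ge2$.
\end{thm}

\begin{proof}
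Always $u_{2k}=u_0$, so $M_2=1$. For $k=2$, the pairings containing $\{1,2\}$ and $\{2,3\}$ have $u_2=u_0$ and $u_3=u_1$ respectively, and contribute 1 each. In the third pairing the only constraint comes from the obstruction $\{1,3\}$, so it contributes $2/3$. For any $k\ge2$, the pair $\{1,3\}$ is an obstruction in every pairing containing it, which gives the strict inequality.
\end{proof}

\section{Upper Bound for the High Moments}\label{secupper}

This section is needed only for the upper bound in \eqref{twosided}. Convergence and unbounded support do not depend on it.

\begin{thm}\label{upper}
We have $M_{2k}/(2k-1)!!\le(1-1/648)^{\lfloor k/36\rfloor}$.
\end{thm}

\begin{proof}
We may assume $m=\lfloor k/36\rfloor\ge1$. The ratio is the mean of $v(\sigma)$ for a uniformly random pairing $\sigma$, which we reveal one pair at a time. Given what has been revealed, the partner of an unmatched point is uniform among the other unmatched points. It therefore lies in any prescribed set of at least $k/3$ of them with probability at least $1/6$.

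Split $\{1,\dots,2k\}$ into consecutive intervals $I_1,I_2,I_3$, each with at least $2k/3-1$ points. We perform $m$ rounds, each revealing at most three pairs. At the start of a round, call $t$ \emph{available} if $t-1$ and $t$ are both unmatched and lie in the same interval. At most $6(m-1)\le k/6-6$ points are matched, so each interval has at least
\[
(2k/3-2)-2(k/6-6) \ = \ k/3+10
\]
available points. Take the smallest available $s\in I_1$ and make three tests in order, ending the round at the first failure:
\begin{enumerate}
\item the partner $t$ of $s$ is one of the available points of $I_2$;
\item the partner of $s-1$ lies in $I_3$;
\item the partner of $t-1$ lies in $I_3$.
\end{enumerate}
Each test is passed with conditional probability at least $1/6$. If all three are passed, then $s-1,s,t-1$ all precede their partners, so $s<t$ is an obstruction. These three points are matched during the current round, so different rounds give disjoint triples. Let $Z$ be the number of successful rounds. Using Lemma \ref{obstruction} and conditioning on one round at a time,
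\[
\E[v(\sigma)] \ \le \ \E\big[(2/3)^Z\big] \ \le \ \left(1-\frac13\cdot\frac1{6^3}\right)^m. \qedhere
\]
\end{proof}

\section{Lower Bound for the High Moments}\label{seclower}

Instead of estimating the individual $v(\sigma)$, we test the matrix on Fourier vectors.

\begin{thm}\label{lower}
We have $M_{2k}\ge(2/3)^k(2k-1)!!$.
\end{thm}

\begin{proof}
Let $e_\theta$ be the unit vector $N^{-1/2}(e^{2\pi\mathrm{i}j\theta})_{j=1}^N$. Then
\[
\langle Ae_\theta,e_\theta\rangle \ = \ \sum_{|d|\le N}\left(1-\frac{|d|}N\right)b_{|d|}\,e^{2\pi\mathrm{i}d\theta}.
\]
Expanding $e_\theta$ in an orthonormal eigenbasis of $A$ and applying Jensen's inequality gives $\langle A^{2k}e_\theta,e_\theta\rangle\ge\langle Ae_\theta,e_\theta\rangle^{2k}$. By orthogonality of the exponentials,
\begin{align*}
M_{2k}(A,N) \ &= \ \frac1{N^k}\int_0^1\langle A^{2k}e_\theta,e_\theta\rangle\,d\theta\\
&\ge \ \frac1{N^k}\int_0^1\langle Ae_\theta,e_\theta\rangle^{2k}\,d\theta \ = \ S_N(w),
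\end{align*}
where $w(x)=\prod_{t=1}^{2k}(1-|x_t|)_+$. Take expectations and let $N\to\infty$. For this weight, each of the $(2k-1)!!$ pairings in Lemma \ref{mean} contributes
\[
\left(\int_{-1}^1(1-|y|)^2\,dy\right)^k \ = \ \left(\frac23\right)^k. \qedhere
\]
\end{proof}

\section{Fluctuations of the Moments}\label{secfluct}

\subsection{Reduction to a Count}

Fix an even integer $q\ge2$ and let $w=(1-R)_+$. By \eqref{trace}, the $q$th central moment of $M_k(A,N)$ equals
\begin{equation}\label{expansion}
\frac1{N^{qk/2}}\sum_{x^1,\dots,x^q}\ \prod_{a=1}^q w(x^a/N)\cdot\E\left[\prod_{a=1}^q\big(b_{x^a}-\E[b_{x^a}]\big)\right],
\end{equation}
where $x^1,\dots,x^q$ are rows. We regard them as a $q\times k$ array, and call the array \emph{linked} if
\begin{itemize}
\item[(a)] no diagonal is used exactly once in the array, and
\item[(b)] every row uses a diagonal which is also used in another row.
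\end{itemize}

Only linked arrays contribute to \eqref{expansion}. If the diagonal $d$ is used exactly once, in the row $x^a$, then $\E[b_{x^a}]=0$, and the product inside the expectation is $b_d$ times a variable independent of $b_d$. If (b) fails for some row, the factor belonging to that row has mean zero and is independent of the other factors. By H\"older's inequality every summand is $O(1)$, so it remains to count the linked arrays.

\subsection{Reading in Both Directions}

\begin{lem}\label{count}
There are $O(N^{q(k-1)/2})$ linked $q\times k$ arrays.
\end{lem}

\begin{proof}
It suffices to count the linked arrays whose $qk$ entries have a fixed pattern. Using (b), \emph{mark} one position in each row whose diagonal is also used in another row. We choose the marks from the pattern alone. Consider two orders for reading the array.
\begin{itemize}
\item \emph{Forwards}: take the rows from top to bottom. In each row read the unmarked positions from left to right, and then the marked one.
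\item \emph{Backwards}: take the rows from bottom to top. In each row read the unmarked positions from right to left, and then the marked one.
\end{itemize}
In a given reading, call an unmarked position \emph{new} if no position read before it uses the same diagonal. This too depends only on the pattern.

In either reading, the entries at the new positions determine the array. Indeed, the pattern determines any other unmarked entry from an earlier entry, and a marked entry is minus the sum of the rest of its row.

No position is new in both readings. To see this, take an unmarked position $P$. If its diagonal is used in another row, that row comes before $P$ in one of the readings. If not, then by (a) the diagonal is used at a second position $Q$ in the same row. Now $Q$ is unmarked, since the diagonal of a marked position is used in another row. So $Q$ comes before $P$ in one of the readings.

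There are $q(k-1)$ unmarked positions, so one of the two readings has at most $q(k-1)/2$ new positions. Each of these holds one of at most $2N+1$ values.
\end{proof}

Inserting this count in \eqref{expansion} proves the following.

\begin{thm}\label{fluct}
For every $k\ge1$ and every even $q\ge2$,
\begin{equation}
\E\Big[\big|M_k(A,N)-\E[M_k(A,N)]\big|^q\Big] \ = \ O\big(N^{-q/2}\big).
\end{equation}
\end{thm}

\begin{rek}
The cases $q=2$ and $q=4$ are the estimates which occupy Sections 5 and 6 of \cite{HM}. Higher central moments were studied by Liu, Sun and Wang \cite{LSW}, who merge rows repeatedly in order to prove a central limit theorem.
\end{rek}

\section{Weak and Almost Sure Convergence}\label{secconv}

We use the moment convergence theorem in the following form \cite[\S3.3.5]{Du}. Let $\nu_N$ be probability measures on $\R$ such that, for every $k$, their $k$th moments converge to a finite limit $m_k$. If $\limsup_k m_{2k}^{1/(2k)}/(2k)<\infty$, then there is exactly one probability measure with moments $m_k$, and $\nu_N$ converges to it weakly.

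\begin{thm}[Main Theorem]\label{main}
There is a probability measure $\mu$, independent of $p$, such that with probability one $\mu_{A,N}\to\mu$ weakly and
\[
M_k(A,N) \ \longrightarrow \ M_k \ = \ \int_\R x^k\,d\mu(x)\qquad\text{for every }k.
\]
The measure $\mu$ is determined by its moments, is symmetric, has unbounded support and is not Gaussian. Its moments satisfy $M_2=1$, $M_4=8/3$, $M_{2k}<(2k-1)!!$ for $k\ge2$, and \eqref{twosided}.
\end{thm}

\begin{proof}
By Markov's inequality and Theorem \ref{fluct} with $q=4$,
\[
\operatorname{Prob}\Big(\big|M_k(A,N)-\E[M_k(A,N)]\big|\ge N^{-1/8}\Big) \ = \ O\big(N^{-3/2}\big).
\]
This is summable in $N$. By the Borel--Cantelli lemma and Theorem \ref{moments}, almost surely $M_k(A,N)\to M_k$ for all $k$ simultaneously. Since $M_{2k}\le(2k-1)!!\le(2k)^k$, the moment convergence theorem applies on this event. Thus $\mu_{A,N}$ converges weakly to the unique probability measure $\mu$ with moments $M_k$, and these do not depend on $p$.

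The odd moments vanish, so $\mu$ is symmetric by uniqueness. If $\mu$ were supported in $[-L,L]$, Theorem \ref{lower} would give $L^{2k}\ge M_{2k}\ge(2/3)^k\,k!$ for all $k$, which is impossible. A centered Gaussian of variance 1 has fourth moment 3, so $\mu$ is not Gaussian. The statements about the moments are Theorems \ref{low}, \ref{upper} and \ref{lower}.
\end{proof}

\begin{rek}
Weak convergence in probability follows at once, and convergence of the averaged measures follows by bounded convergence. The proof uses only the law of $A$ for each fixed $N$, so it applies however the matrices of different sizes are coupled. The truncation in \cite[Proposition 4.1]{BDJ} extends the almost sure weak convergence to entries with only a finite variance.
\end{rek}

\begin{thebibliography}{LSW}

\bibitem[Bai]{Bai} Z. D. Bai, \emph{Methodologies in spectral analysis of large-dimensional random matrices, a review}, Statist. Sinica \textbf{9} (1999), 611--677.

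\bibitem[BS]{BS} A. Bose and A. Sen, \emph{Another look at the moment method for large dimensional random matrices}, Electron. J. Probab. \textbf{13} (2008), 588--628.

\bibitem[BV]{BV} A. Bose and P. Vishwakarma, \emph{Revisiting Toeplitz and Hankel random matrices via $*$-convergence of circulant-type matrices}, arXiv:2605.16160 (2026).

\bibitem[BDJ]{BDJ} W. Bryc, A. Dembo and T. Jiang, \emph{Spectral measure of large random Hankel, Markov and Toeplitz matrices}, Ann. Probab. \textbf{34} (2006), 1--38.

\bibitem[Du]{Du} R. Durrett, \emph{Probability: Theory and Examples}, 5th edition, Cambridge University Press, 2019.

\bibitem[HM]{HM} C. Hammond and S. J. Miller, \emph{Eigenvalue spacing distribution for the ensemble of real symmetric Toeplitz matrices}, arXiv:math/0312215 (2003). Published as \emph{Distribution of eigenvalues for the ensemble of real symmetric Toeplitz matrices}, J. Theoret. Probab. \textbf{18} (2005), 537--566. Section numbers refer to the arXiv version.

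\bibitem[LSW]{LSW} D.-Z. Liu, X. Sun and Z.-D. Wang, \emph{Fluctuations of eigenvalues for random Toeplitz and related matrices}, Electron. J. Probab. \textbf{17} (2012), no. 95, 1--22.

\bibitem[LW]{LW} D.-Z. Liu and Z.-D. Wang, \emph{Limit distribution of eigenvalues for random Hankel and Toeplitz band matrices}, J. Theoret. Probab. \textbf{24} (2011), 988--1001; arXiv:0904.2958.

\bibitem[Me]{Me} M. W. Meckes, \emph{On the spectral norm of a random Toeplitz matrix}, Electron. Commun. Probab. \textbf{12} (2007), 315--325; arXiv:math/0703134.

\bibitem[Si]{Si} B. Simon, \emph{The classical limit of quantum partition functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.

\end{thebibliography}

\end{document}
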